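# Exact spinodal of a three-component molecular system on the layered honeycomb lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Molecules $AA$, $BB$ and $AB$ occupy the bonds of an $M$-layer honeycomb lattice, a randomly rewired stack of $M$ copies in which the coordination number remains three. The ends meeting at a site have arbitrary finite two- and three-body interactions, and neighbouring molecules exchange places at fixed composition. We give the spinodal in closed form and prove that, for many layers and a large lattice, it is a sharp dynamical boundary. Outside it, a homogeneous solution survives for a time exponential in $M$. Inside it, a solution prepared homogeneous to any fixed accuracy decomposes in a time independent of $M$. The second statement is proved in a region that always contains a strip along the whole spinodal. For two-body interactions at reduced temperature $t\ge 4/\ln(5+4\sqrt2)$, this region contains the entire interior.

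## 1. Introduction

A mixture of two poorly miscible liquids and a common solvent splits into two phases when the solvent is scarce. In the model of Wheeler and Widom [1], the three substances are rods $AA$, $BB$ and $AB$ lying on the bonds of a lattice. With finite interactions between the ends at a site, the coexistence curves are known exactly on the honeycomb lattice [2] and on the Bethe lattice [3]. Buzatu, Buzatu and Albright [4] obtained spinodal curves for this model from the mean-field and Bethe approximations. Later work included three-body interactions and fitted a mean-field spinodal to data for water, chloroform and acetic acid [5].

In these studies the spinodal is the curve on which an approximate susceptibility diverges. That it separates long-lived states from states which decompose without nucleation is assumed. On an ordinary short-range lattice even the definition is problematic, since the low-temperature Ising free energy has no analytic continuation past coexistence [6]. Rigorous theories of metastability and segregation are available for weak long-range forces [7, 8]. A setting that keeps the interactions and the coordination number unchanged is the $M$-layer lattice [9, 10], which is locally a tree when $M$ is large.

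The closest rigorous results concern random regular graphs. There, local minima of the Bethe free energy trap the Potts dynamics for exponential times [11]. Gheissari, Perkins and Yap [12] proved that the Bethe free energy of the Ising model at fixed magnetization is exact up to the reconstruction threshold, even between the spinodal points. They deduced subexponential mixing of the non-conserved dynamics from a random start. Ranges of fast and slow mixing for conserved dynamics were found in [13, 14]. These works do not show that a spatially uniform state with conserved composition decomposes as soon as the spinodal is crossed. The absence of a barrier in the Bethe free energy does not suffice for this. Any Gibbs state on the tree, whether or not it is of Bethe form, can hold the dynamics on bounded time scales [15].

The purpose of this paper is to prove that the spinodal is the exact dynamical threshold of the $M$-layer Wheeler–Widom model, for arbitrary finite interactions. The main new ingredient is an estimate showing that the evolving solution cannot be held by such a Gibbs state near the homogeneous profile. Section 2 defines the model, and Section 3 treats its free energy. Section 4 contains the theorem, the spinodal curve and the proof of metastability. Decomposition is proved in Section 5, and the limits of the result are discussed in Section 6. Two static lemmas are proved in the Appendix.

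## 2. Wheeler–Widom model on the $M$-layer honeycomb lattice

Let $\Lambda$ be the periodic honeycomb lattice with $L\times L$ unit cells, $L\ge9$. Replace each site and each bond by $M$ copies. For each end of each bond of $\Lambda$, an independent uniform permutation attaches the $M$ copies of that end to the $M$ copies of the adjacent site. The result is a three-coordinated graph $G$ covering $\Lambda$.

A configuration $\sigma$ gives every bond end $i$ a type $x_i=1$ (for $A$) or $x_i=0$ (for $B$). Its weight is

$$W(\sigma)=\prod_{\text{sites}}w_{x_1+x_2+x_3},\tag{2.1}$$

where $x_1,x_2,x_3$ are the types at the site and $w_0,\dots,w_3$ are arbitrary positive Boltzmann factors. We write $W(\mathcal B)$ for the total weight of a set $\mathcal B$. Up to factors that are constant at fixed composition, the two-body model of [4] is $w=(1,e^{-4R},e^{-4R},1)$, with reduced temperature $t=1/R>0$.

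The numbers of molecules are fixed. The mole fractions converge, as $M\to\infty$, to a point $X=(X_{AA},X_{BB},X_{AB})$ of the open composition triangle.

There are two kinds of move. A molecule may turn end over end. Two molecules on bonds with a common site may exchange places, keeping their inner ends at that site. Each move $\tau$ is an involution and occurs at the rate

$$c(\sigma,\tau)=\min\{1,W(\tau\sigma)/W(\sigma)\}.\tag{2.2}$$

The resulting process $\sigma_s$, $s\ge0$, conserves the composition and is reversible with respect to $W$.

The *profile* $p=p(\sigma)$ lists, for every bond $e$ of $\Lambda$, the empirical distribution $p_e$ of the four oriented states among the $M$ copies of $e$. The homogeneous profile $\bar p$ has

$$\bar p_e(1,1)=X_{AA},\qquad \bar p_e(0,0)=X_{BB},\qquad \bar p_e(1,0)=\bar p_e(0,1)=X_{AB}/2 .$$

Following Penrose and Lebowitz [7], we describe a solution that is homogeneous to accuracy $\delta>0$ by the restricted ensemble

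$$\pi_\delta(\sigma)=Z_\delta^{-1}\,W(\sigma)\,\mathbf 1\{|p(\sigma)-\bar p|\le\delta\}.\tag{2.3}$$

Throughout, $M\to\infty$ with $w$, $X$ and $L$ fixed. Constants $C,c>0$ may depend on these three. "With high probability" means with probability tending to one.

Let $\mathbb T$ be the three-coordinated tree, regarded as the universal covering of $\Lambda$. There are $M$ covering maps $\mathbb T\to G$ compatible with the projections onto $\Lambda$. Pulling $\sigma$ back by a uniformly chosen one defines a probability measure $\nu_\sigma$ on configurations of $\mathbb T$. It records the frequencies of local patterns in $\sigma$, and it is invariant under the deck transformations of $\mathbb T\to\Lambda$.

We use two properties of $G$.

* **(G1)** The number of cycles of each fixed length is $o(M)$.
* **(G2)** On functions that sum to zero over the copies of each site, the adjacency operator $\mathsf A$ has norm at most $2\sqrt2+o(1)$.

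Both hold with high probability: the first because the expected number of such cycles is bounded, and the second by the theorem of Bordenave and Collins [16, Theorem 1.1]. We fix deterministic rates for the error terms such that this remains true, and call a graph obeying them *good*.

## 3. Bethe free energy and its stability

For a site $v$ of $\Lambda$, let $Q_v$ be the empirical distribution of $(x_1,x_2,x_3)$ among its copies. Both $p$ and $Q$ determine the fraction $\rho_i$ of type $A$ at each end $i$ of $\Lambda$, and the two values must agree.

To count configurations, choose the states of the bonds and of the sites separately. The permutation at $i$ matches them with probability $\binom{M}{M\rho_i}^{-1}$. By Stirling's formula, the mean total weight at given $(p,Q)$ is $\exp[-M\Phi(p,Q)+O(\ln M)]$, where

$$\Phi(p,Q)=-\sum_eH(p_e)+\sum_v\sum_xQ_v(x)\ln\frac{Q_v(x)}{w_{x_1+x_2+x_3}}+\sum_iH(\rho_i)\tag{3.1}$$

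and $H$ denotes entropy. The Bethe free energy is $F(p)=\min_Q\Phi(p,Q)$, as in [9]. For positive $p$, the minimizer $Q^p_v$ belongs to the exponential family

$$Q_h(x)\propto w_{x_1+x_2+x_3}\,e^{h_1x_1+h_2x_2+h_3x_3}.\tag{3.2}$$

Its fields $h^p(i)$ are determined uniquely and analytically by the $\rho_i$. Hence $F$ is analytic and, with $D$ the relative entropy,

$$\Phi(p,Q)=F(p)+\sum_vD(Q_v\|Q_v^p).\tag{3.3}$$

Let $Z(p)$ be the total weight of the profile $p$. There are polynomially many profiles, so Markov's inequality gives, with high probability,

$$Z(p)\le e^{-MF(p)+o(M)}\quad\text{for all }p.\tag{3.4}$$

Define a measure $\mu_{p,Q}$ on $\mathbb T$ by working outward from one bond. Each bond is drawn from $p$ and each site from $Q$, conditionally on the one end already known. The *Bethe state* is $\mu_p=\mu_{p,Q^p}$. Put

$$Y_x(h,h')=w_x+w_{x+1}(e^h+e^{h'})+w_{x+2}e^{h+h'}.$$

Then $\mu_p$ is a Gibbs measure for the site weights $w$ and the normalized bond weights

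$$\psi_e(x,x')\propto\frac{p_e(x,x')}{Y_x\,Y_{x'}},\tag{3.5}$$

where each $Y$ is evaluated at the fields $h^p$ of the other two ends of the corresponding site. Differentiating (3.1) gives

$$dF=\sum_e\sum_\alpha\ln\psi_e(\alpha)\,dp_e(\alpha).\tag{3.6}$$

In particular, $\bar p$ is a critical point of $F$ at fixed composition.

In the state $\mu_{\bar p}$, let $\theta_b$ be the correlation coefficient of the two ends of a bond, and $\theta_s$ that of two ends at a site. Set $\rho=X_{AA}+X_{AB}/2$, $y=e^{h^{\bar p}}$ and $Y_x=w_x+2w_{x+1}y+w_{x+2}y^2$. Then

$$\frac{\rho}{1-\rho}=\frac{yY_1}{Y_0},\qquad \theta_s=\frac{y\,[(w_0+w_1y)(w_2+w_3y)-(w_1+w_2y)^2]}{Y_0Y_1},\tag{3.7}$$

$$\theta_b=1-\frac{X_{AB}}{2\rho(1-\rho)},\qquad \theta\equiv\theta_s\theta_b .\tag{3.8}$$

The adjacency eigenvalues of $\Lambda$ are $\pm|1+e^{ik_1}+e^{ik_2}|$ with $k_1,k_2\in(2\pi/L)\mathbb Z$. The largest one below $3$ is $\lambda_L=\sqrt{5+4\cos(2\pi/L)}>2\sqrt2$. Define

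$$\theta_L=\tfrac14\Big(\lambda_L-\sqrt{\lambda_L^2-8}\Big)=\frac12+\frac{2\pi^2}{3L^2}+O(L^{-4}).\tag{3.9}$$

**Lemma 1.** *At fixed composition, the Hessian of $F$ at $\bar p$ is positive definite if $-1/2<\theta<\theta_L$. It has a negative direction if $\theta<-1/2$ or $\theta_L<\theta<1/\sqrt2$.*

*Proof.* The calculation is an instance of the relation between Bethe Hessians and graph zeta functions [17]. Let $a_i=d\rho_i/\sqrt{\rho(1-\rho)}$. On functions of the ends, let $P$ interchange the two ends of each bond, and let $N$ sum over the other two ends of each site.

Decompose $dp_e/\bar p_e$ in $L^2(\bar p_e)$ into its projection on the two centred end variables and a remainder of norm $b_e$. The second variation of $F$ is $\langle a,\mathcal Ha\rangle+\sum_eb_e^2$, where

$$\mathcal H=(1+\theta_bP)^{-1}+(1+\theta_sN)^{-1}-1=(1+\theta_bP)^{-1}(1-\theta PN)(1+\theta_sN)^{-1}.$$

The first three terms come from the three sums in (3.1). The correlation matrices $1+\theta_bP$ and $1+\theta_sN$ are positive definite. Fixed composition implies $\sum a_i=0$. Conversely, a variation with $\sum a_i=0$ and all $b_e=0$ preserves the composition.

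Take an adjacency eigenvector with eigenvalue $\lambda$, and let $a_i$ be its value at the site of $i$. Then $Na=2a$ and $NPa=\lambda a-Pa$, so the span of $a$ and $Pa$ is invariant. The determinant of $1-\theta PN$ on this span is $1-\lambda\theta+2\theta^2$ for $|\lambda|<3$, and $1+2\theta$ for $\lambda=-3$. The constraint removes $\lambda=3$. On the orthogonal complement of all these spans $N=-1$, and the eigenvalues are $1\pm\theta$.

If $-1/2<\theta<\theta_L$, none of these factors vanishes as $\theta_b$ is moved to zero, where $\mathcal H$ is positive definite. In the other two cases the factor with $\lambda=-3$ or $\lambda=\lambda_L$ is negative, and so is the determinant of $\mathcal H$ on that span. ∎

For an end $i$ of $\mathbb T$, let $\bar i$ be the other end of its bond. The two remaining ends $i',i''$ at the site of $\bar i$ are the *children* of $i$. Given bond weights $\psi$, define messages by $h_0(i)=+\infty$ if $x_i=1$, $h_0(i)=-\infty$ if $x_i=0$, and

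$$h_{r+1}(i)=f_\psi\big(h_r(i'),h_r(i'')\big),\qquad f_\psi(h,h')=\ln\frac{\sum_x\psi(1,x)Y_x(h,h')}{\sum_x\psi(0,x)Y_x(h,h')}.\tag{3.10}$$

Thus $h_r(i)$ depends on the types in the $r$th generation below $i$. For $r\ge1$ and $\psi$ in a compact set of positive weights, the messages lie in a fixed compact interval. Each partial derivative of $f_\psi$ is a difference of two conditional probabilities, so its modulus there is at most some $\kappa<1$.

For the weights (3.5), $h^p$ is a fixed point of (3.10). At $p=\bar p$ both derivatives at this fixed point equal $\theta$. With the same weights, set

$$u_r(i)=h_r(i)-h^p(i).\tag{3.11}$$

Under $\mu_p$, this is the log-likelihood ratio of the $r$th generation for $x_i=1$ against $x_i=0$.

Let $\mathcal R$ be the set of compositions for which $2\theta^2<1$ and $u_r\to0$ in $\mu_{\bar p}$-probability. The second condition is known as *non-reconstruction*. The next two lemmas are proved in the Appendix.

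**Lemma 2.**

*(i) For every $w$, the set $\mathcal R$ is open and contains all compositions with $|\theta|\le1/2$.*

*(ii) In the two-body model, $\mathcal R$ contains all compositions with $2\theta\tanh K<1$, where $K$ is the coupling of the equivalent Ising model. It is the whole open triangle if $t\ge4/\ln(5+4\sqrt2)\simeq1.69$.*

*(iii) If $X\in\mathcal R$, then $\bar p$ has a neighbourhood in which $\mu_p(|u_r(i)|>\eta)\le C(\eta,a)e^{-ar}$ for all $\eta,a>0$, uniformly in $p$ and $i$.*

**Lemma 3.** *Let $X\in\mathcal R$, let $p$ lie in this neighbourhood, and let $p_M\to p$ be attainable profiles. Then $M^{-1}\ln Z(p_M)\to-F(p)$ in probability.*

## 4. Metastable and unstable states

**Theorem.** *Fix $w$, $L\ge9$ and $X\in\mathcal R$. There is $\varepsilon_0>0$ such that the following holds for every $\delta\in(0,\varepsilon_0)$, when the dynamics starts from $\pi_\delta$.*

*(a) Suppose $-1/2<\theta<\theta_L$. For every $\varepsilon\in(\delta,\varepsilon_0]$ there is $c>0$ such that, with high probability,*

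$$|p(\sigma_s)-\bar p|\le\varepsilon\quad\text{for all }s\le e^{cM}.$$

*(b) Suppose $\theta>\theta_L$ or $\theta<-1/2$. For every $\eta>0$ there are $S_0<\infty$ and $c>0$, independent of $M$, with this property. For any $S=S(M)\in[S_0,e^{cM}]$, with high probability,*

$$|p(\sigma_s)-\bar p|>\varepsilon_0\quad\text{for all }s\in[0,S]\text{ outside a set of measure at most }\eta S.$$

The amplitude $\varepsilon_0$ in (b) does not depend on the initial accuracy $\delta$.

Since $\theta_L\to1/2$, the boundary between the two behaviours on a large lattice is $\theta=\pm1/2$. By (3.8), this is the part inside the triangle of the curve

$$\boxed{\,X_{AB}=\rho(1-\rho)\Big(2\mp\frac1{\theta_s}\Big)\,}\tag{4.1}$$

where $\rho$ and $\theta_s$ are the rational functions (3.7) of $y>0$. By Lemma 2, the theorem covers every composition outside this curve and an open strip along its inner side, for all interactions.

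The upper sign in (4.1) is the demixing branch, where long waves become unstable. In the two-body model, $\theta$ is the correlation coefficient of neighbouring spins of the equivalent Ising model (see the Appendix). That coefficient equals $1/2$ on the Bethe-lattice spinodal of [4], so the two curves coincide. At $\rho=1/2$ we have $\theta_s=(e^{4R}-1)/(e^{4R}+3)$, which recovers the consolute temperature $4/\ln5$. As $t\to0$ the branch tends to $X_{AB}=\rho(1-\rho)$.

The lower sign gives a branch in the $AB$-rich region, not considered in [4]. There the unstable mode has $\lambda=-3$, and corresponds to $AB$ molecules pointing their $A$ ends toward one sublattice.

Both parts of the theorem use the following bound. The measure $W$ is stationary and reversible, $\pi_\delta\le W/Z_\delta$, and the total jump rate is at most $CM$. Counting the entrances into a set $\mathcal B$ therefore gives

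$$\mathbb P_{\pi_\delta}(\sigma_s\in\mathcal B\text{ for some }s\le S)\le(1+CMS)\,W(\mathcal B)/Z_\delta .\tag{4.2}$$

*Proof of (a).* By Lemma 1 we can choose $\varepsilon_0$ so that $F(p)\ge F(\bar p)+c_0|p-\bar p|^2$ for profiles of composition $X$ within $2\varepsilon_0$ of $\bar p$, with $c_0>0$. A move changes the profile by $O(1/M)$. To leave the $\varepsilon$-ball, the process must therefore enter $\mathcal B=\{\varepsilon<|p-\bar p|\le2\varepsilon\}$. By (3.4) and Lemma 3, $W(\mathcal B)/Z_\delta\le e^{-c_0\varepsilon^2M+o(M)}$ with high probability. Now apply (4.2) with $S=e^{c_0\varepsilon^2M/2}$. ∎

Below the coexistence curve these long-lived states are not equilibrium states. Indeed, suppose $X=aX'+(1-a)X''$ with $X',X''\in\mathcal R$. Suppose also that the homogeneous free energy per cell at $X$ exceeds the corresponding average by $\Delta>0$. Cut $\Lambda$ into two strips, close each into a torus, and fill them with the compositions $X'$ and $X''$. This operation, together with the adjustment of molecule numbers, changes the logarithm of the partition function by $O(LM)$. Lemma 3 holds on rectangular tori with the same proof. So in case (a) the $\varepsilon_0$-ball has equilibrium probability at most $\exp[-M(\Delta L^2-O(L))]$.

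## 5. Spinodal decomposition

We now prove (b). We show that local currents are small at most times (Lemma 4), that the process avoids irregular configurations near $\bar p$ (Lemma 5), and that regular configurations of lower free energy must carry a current (Lemma 6).

Consider a move $\tau$ of $\mathbb T$ and a pattern $\omega$ on a finite subtree containing all ends at the sites that $\tau$ affects. The associated current is

$$J(\nu)=\nu(\omega)c(\omega,\tau)-\nu(\tau\omega)c(\tau\omega,\tau).$$

Enumerate these currents as $J_1,J_2,\dots$, and put $\mathcal J_n(\sigma)=\sum_{k\le n}J_k(\nu_\sigma)^2$. The next lemma is a pathwise form of the free-energy argument of Holley [18], which Shriver [15] extended to tree-like graphs. We prove it with the forward and backward martingales of [19].

**Lemma 4.** *For every $n$ and $\eta>0$ there is $S_0$ such that, for large $M$, good $G$, any initial configuration and any $S\ge S_0$,*

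$$\mathbb P\Big(\int_0^S\mathcal J_n(\sigma_s)\,ds>\eta S\Big)\le e^{-M}.$$

*Proof.* Let $J_k$ correspond to $(\tau_k,\omega_k)$. A move $\tau$ of $G$ is the image of $\tau_k$ under at most one covering map. If such a map exists and is injective on the subtree, let $a_k(\sigma,\tau)$ be the indicator that the pattern seen there is $\omega_k$, minus the indicator that it is $\tau_k\omega_k$. Otherwise let $a_k=0$. By (G1), $\sum_\tau c(\sigma,\tau)a_k(\sigma,\tau)=MJ_k(\nu_\sigma)+o(M)$. Define

$$a(\sigma,\tau)=\tfrac12\sum_{k\le n}a_k(\sigma,\tau)\,[J_k(\nu_\sigma)+J_k(\nu_{\tau\sigma})].$$

This function is bounded and satisfies $a(\tau\sigma,\tau)=-a(\sigma,\tau)$. A move changes $J_k$ by $O(1/M)$, so uniformly in $\sigma$

$$V(\sigma)\equiv\sum_\tau c(\sigma,\tau)a(\sigma,\tau)=M\mathcal J_n(\sigma)+o(M).$$

Start from canonical equilibrium, and let $I_S$ be the sum of $a$ over the jumps up to time $S$. The martingale $I_S-\int_0^SV\,ds$ has bounded jumps occurring at rate at most $CM$. By the exponential martingale inequality, it falls below $-\eta SM/2$ with probability at most $e^{-c'SM}$, where $c'=c'(n,\eta)>0$.

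By time reversal, $-I_S-\int_0^SV\,ds$ has the same law. Adding the two quantities shows that $\int_0^SV\,ds>\eta SM/2$ has probability at most $2e^{-c'SM}$. Every configuration has equilibrium probability at least $e^{-CM}$, so the claim follows for large $S_0$. ∎

Write $d=d(p)=F(\bar p)-F(p)$. Since $F$ is analytic, the Łojasiewicz gradient inequality [20] provides $\zeta\in(0,1/4)$ such that

$$|\nabla F(p)|\ge|d(p)|^{1-2\zeta}\tag{5.1}$$

for profiles of composition $X$ near $\bar p$. The gradient is taken at fixed composition. For small $d>0$, let $r(d)$ be the largest integer $r$ with $4^r\le d^{-\zeta}$.

We choose a small constant $\eta_0$ (in Lemma 6), then a large constant $C_1$ (in Lemma 5), and finally a small $\varepsilon_0$. Call $\sigma$ *regular* if its profile satisfies $|p-\bar p|\le\varepsilon_0$ and $d>0$, and if both of the following hold.

* **(R1)** On the six ends at any two adjacent sites of $\mathbb T$, the marginals of $\nu_\sigma$ and $\mu_p$ differ by at most $C_1\sqrt d$.
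* **(R2)** For every end $i$, $\ \nu_\sigma(|u_{r(d)}(i)|>\eta_0)\le C_1d^{1-\zeta}$, with $u_r$ defined from $p$ by (3.11).

**Lemma 5.** *Fix $\gamma>0$. With high probability, the irregular configurations with $|p-\bar p|\le\varepsilon_0$ and $d\ge\gamma$ have total weight at most $e^{-MF(\bar p)+o(M)}$.*

*Proof.* Let $\mathbb P_p^*$ be the *planted* law on pairs $(G,\sigma)$, proportional to $\mathbb P(G)W(\sigma)\mathbf 1\{p(\sigma)=p\}$. We have $\mathbb EZ(p)=e^{-MF(\bar p)+Md+o(M)}$. By Markov's inequality it suffices to show, uniformly in $p$, that

$$\mathbb P^*_p(G\text{ good},\ \sigma\text{ irregular})\le e^{-Md+o(M)}.$$

By (3.3) and Pinsker's inequality, we may discard the event $|Q-Q^p|>C\sqrt d$. Condition on the states of all bonds and sites. The ends are then attached by independent uniform matchings between equal types.

The frequency of a pattern in (R1) has mean $\mu_{p,Q}+o(1)$, and it changes by $O(1/M)$ under a transposition. Azuma's inequality bounds the probability of a deviation $x$ by $2e^{-cx^2M}$. This settles (R1) for large $C_1$.

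For (R2), let $r=r(d)$. Call a pattern on the first $r$ generations below $i$ *bad* if $|u_r(i)|>\eta_0$. Since $r$ is of order $\ln(1/d)$, Lemma 2(iii) gives $\mu_p(\text{bad})\le d$ when $\varepsilon_0$ is small. A pattern involves $O(2^r)$ sites, so

$$\mu_{p,Q}(\text{bad})\le(1+C\sqrt d)^{C2^r}d\le2d.$$

Put $k=\lceil40dM\rceil$, and reveal $k$ disjoint trees of this shape one attachment at a time. Sampling without replacement increases the probability of each pattern by a factor at most $(1+Ck2^r/M)^{C2^r}$. This factor is at most $2$, because $4^rd\le d^{1-\zeta}$ is small. The expected number of families of $k$ disjoint bad trees is therefore at most

$$\frac{(4dM)^k}{k!}\le\Big(\frac{4e}{40}\Big)^k\le e^{-dM}.$$

Each tree meets at most $C4^r$ others. Since $r\le r(\gamma)$, only $o(M)$ roots are affected by cycles in a good graph. If no such family exists, the number of bad roots is thus at most $C4^rk+o(M)\le C_1d^{1-\zeta}M$. ∎

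For a configuration without currents, (R1) alone would give $|\nabla F|=O(\sqrt d)$, which is compatible with (5.1). The next proof improves this to $O(d^{1-\zeta})$.

**Lemma 6.** *For every $\gamma>0$ there are $n$ and $\eta_1>0$ such that, for large $M$ and good $G$, every regular $\sigma$ with $d\ge\gamma$ has $\mathcal J_n(\sigma)\ge\eta_1$.*

*Proof.* Suppose not. Then along a sequence of good graphs with $M\to\infty$ there are regular configurations for which $\nu_\sigma$ converges to a measure $\nu$ with all $J_k(\nu)=0$. Its profile $p$ has composition $X$ and $d\ge\gamma$. We may assume that $r=r(d)$ is constant along the sequence. Then (R1) and (R2) pass to $\nu$, with this $r$, and $4^r\le d^{-\zeta}$.

*Step 1: a spectral bound.* Consider random variables $g(v)\in L^2(\nu)$, indexed by the sites of $\mathbb T$ and equivariant under deck transformations. Let $\|g\|^2$ be the sum of $\mathbb E_\nu g(v)^2$ over one representative of each site of $\Lambda$. We use the analogous norm for families indexed by ends. Then

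$$\|\mathsf Ag\|\le2\sqrt2\,\|g\|\qquad\text{if }\mathbb E_\nu g(v)=0\text{ for all }v.\tag{5.2}$$

For local $g$, evaluate it on the finite graphs, subtract its $o(1)$ averages over the copies of each site, and apply (G2). The general case follows by density.

*Step 2: $\nu$ is a Gibbs measure with uniform activities.* The vanishing of the currents means that

$$\mathbb E_\nu\,\phi(\sigma)=\mathbb E_\nu\big[\phi(\tau\sigma)\,W(\tau\sigma)/W(\sigma)\big]$$

for every local $\phi$ and every move $\tau$. The identity extends to finite products of moves. These include the exchange of any two molecules, in either orientation.

Let $W_b$ be the product of the weights at the two sites of a bond $b$, and put $g_\alpha(b)=\mathbf 1\{\sigma_b=\alpha\}/W_b$. If $\phi$ is local and does not depend on $\sigma_b$, and $b'$ is sufficiently far away, then

$$\mathbb E_\nu[\phi\,g_\alpha(b)g_\beta(b')]=\mathbb E_\nu[\phi\,g_\beta(b)g_\alpha(b')].$$

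Take for $b'$ a random bond at the endpoint of a long lazy random walk from $b$, oriented away from that endpoint. By (5.2) and the connectedness of $\Lambda$, the average of $g_\beta(b')$ converges in $L^2$ to a constant $z_\beta$ that does not depend on $b$. Hence

$$z_\beta\,\mathbb E_\nu[\phi\,g_\alpha(b)]=z_\alpha\,\mathbb E_\nu[\phi\,g_\beta(b)].$$

Turning a molecule shows that the two orientations of $AB$ have the same $z$. All $z_\alpha$ are positive, because all three species are present. The conditional law of $\sigma_b$ given the other bonds is thus proportional to $z_\alpha W_b$. Positive single-bond conditional laws determine those of finite sets, so $\nu$ is a Gibbs measure with weights $w$ and $z$.

Normalize $z$. Comparing the conditional laws of one bond under $\nu$ and $\mu_p$ by means of (R1), we obtain

$$|z-\psi_e|\le C\sqrt d\quad\text{for all }e.\tag{5.3}$$

*Step 3: messages from infinity.* From here on, $h_n$ denotes the messages (3.10) computed with $z$. Given everything outside the first $n$ shells of bonds around a site $v$, the law of the three ends at $v$ is $Q_{h_n}$. This is a backward martingale, and $h\mapsto Q_h$ is bi-Lipschitz on compact sets. So $h_n\to h$ almost surely, and

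$$h(i)=f_z\big(h(i'),h(i'')\big).\tag{5.4}$$

Moreover, $Q_h$ is the conditional expectation of $Q_{h_r}$ given the tail field.

By (5.3), replacing $\psi$ with $z$ changes the depth-$r$ messages by at most $C2^r\sqrt d$. This is below $\eta_0$ for small $\varepsilon_0$. By (R2), it follows that $|Q_{h_r}-Q_v^p|\le C\eta_0$ except with probability $3C_1d^{1-\zeta}$. Apply Jensen's inequality to the convex function $(|Q-Q_v^p|-C\eta_0)_+$, and then Markov's inequality. The events $E_i=\{|h(i)-h^p(i)|>C_2\eta_0\}$ then satisfy

$$\nu(E_i)\le C\,d^{1-\zeta}/\eta_0,\tag{5.5}$$

with $C_2$ independent of $\eta_0$.

*Step 4: the variance of the messages.* Write $\bar h=\mathbb E_\nu h$ and $u=h-\bar h$. By (5.5), for small $\varepsilon_0$ the means $\bar h$ are within $C\eta_0$ of $h^{\bar p}$. By (5.3), $z$ is within $C\eta_0$ of the homogeneous bond weights. Expanding (5.4) around $\bar h$ gives

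$$h(i)=f_z\big(\bar h(i'),\bar h(i'')\big)+\theta\,[u(i')+u(i'')]+g_0(i),$$

$$|g_0(i)|\le C\eta_0\big(|u(i')|+|u(i'')|\big)+C\,\mathbf 1_{E_{i'}\cup E_{i''}}.$$

Subtract the means, and put $g=g_0-\mathbb E_\nu g_0$ and $U(v)=\sum_{i\in v}u(i)$. If $i$ is at the site $v$ and $\bar i$ at the site $\bar v$, then $u(i)+\theta u(\bar i)=\theta U(\bar v)+g(i)$. Combining this with the same equation for $\bar i$ yields

$$(1-\theta^2)\,u(i)=\theta U(\bar v)-\theta^2U(v)+g(i)-\theta g(\bar i).\tag{5.6}$$

Summing over $i\in v$ gives

$$(1+2\theta^2-\theta\mathsf A)\,U(v)=\sum_{i\in v}[g(i)-\theta g(\bar i)].$$

By (5.2), the operator on the left is at least $(1-\sqrt2|\theta|)^2>0$ on centred families. Hence $\|U\|\le C\|g\|$. Using (5.6) and (5.5), we find

$$\|u\|\le C\|g_0\|\le C_3\eta_0\|u\|+C\big(d^{1-\zeta}/\eta_0\big)^{1/2},$$

where $C_3$ depends only on $w$, $X$ and $L$. We fix $\eta_0$ so small that $C_3\eta_0\le1/2$. Then

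$$\|u\|^2\le Cd^{1-\zeta}.\tag{5.7}$$

*Step 5: the gradient.* By Taylor's formula and (5.7), a smooth function of finitely many messages has expectation equal to its value at $\bar h$, up to $O(d^{1-\zeta})$.

The law of a site under $\nu$ is $\mathbb E_\nu Q_h$. So $Q_{\bar h}$ has the end marginals of $p$ up to this error, and therefore $\bar h=h^p+O(d^{1-\zeta})$.

The law of a bond given the tail field is proportional to $z(x,x')Y_xY_{x'}$, evaluated at the messages $h$. Take its expectation and compare with (3.5). This improves (5.3) to $|z-\psi_e|\le Cd^{1-\zeta}$.

The weight $z$ depends only on the species, so $\ln z$ contributes nothing to (3.6) at fixed composition. Hence

$$|\nabla F(p)|\le Cd^{1-\zeta},$$

with $C$ independent of $\varepsilon_0$ and $\gamma$. Since $0<d\le C\varepsilon_0$, this contradicts (5.1) when $\varepsilon_0$ is small. ∎

*Proof of (b).* By Lemma 1 there is a profile $p'$ of composition $X$ with $|p'-\bar p|<\delta$ and $d(p')>0$. Put $\gamma=d(p')/4$. By Lemma 3, $Z_\delta\ge e^{-MF(\bar p)+3\gamma M}$ with high probability.

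Let $\mathcal B$ consist of the configurations with $|p-\bar p|\le\varepsilon_0$ that have $d<\gamma$ or are irregular. By (3.4) and Lemma 5, $W(\mathcal B)\le e^{-MF(\bar p)+\gamma M+o(M)}$ with high probability. By (4.2), the process then avoids $\mathcal B$ until time $e^{\gamma M}$ with high probability.

During that period, Lemma 6 gives $\mathcal J_n(\sigma_s)\ge\eta_1$ whenever $|p(\sigma_s)-\bar p|\le\varepsilon_0$. Lemma 4, applied with $\eta\eta_1$ in place of $\eta$, shows that these times have measure at most $\eta S$. ∎

## 6. Discussion

The curve (4.1) is the exact limit of metastability of a system with coordination number three, strong local interactions and a local conservative dynamics. Of the two approximations in [4], the Bethe-lattice curve is the one that acquires this meaning. The result extends it to all three-body interactions, adds the ordering branch, and gives the finite-size shift (3.9).

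The persistence of a metastable band as $t\to0$ was regarded in [4] as a possible inconsistency of the Bethe approximation. On the layered lattice this band is real at every $t>0$.

The theorem takes $M\to\infty$ before $L\to\infty$, and it makes no claim about the single-layer lattice. The time $S_0$ comes from a compactness argument, so its dependence on $\delta$, presumably logarithmic, is not determined. We also leave open the behaviour on the threshold itself and at compositions outside $\mathcal R$. The latter lie strictly inside the spinodal and, in the two-body model, can occur only for $t<4/\ln(5+4\sqrt2)$.

## Appendix

*Proof of Lemma 2(iii) and of openness.* We begin with a second-moment recursion of the kind used in reconstruction problems [21]. Let $\xi_i$ be $x_i$ centred and normalized under $\mu_p$. Let $m_r(i)$ be its conditional mean given the $r$th generation below $i$, and put $\chi_r=\max_i\mathbb E\,m_r(i)^2$. Relative to the product of its marginals, the law of the site of $\bar i$ has a density of the form

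$$1+a_0\xi_{i'}\xi_{i''}+\xi_{\bar i}\,(a_1\xi_{i'}+a_2\xi_{i''}+a_3\xi_{i'}\xi_{i''}).$$

Write $m'=m_r(i')$ and $m''=m_r(i'')$, and let $\theta_e$ be the correlation coefficient of the bond. Bayes' formula gives

$$m_{r+1}(i)=\theta_e\,\frac{a_1m'+a_2m''+a_3m'm''}{\Gamma},\qquad\Gamma=1+a_0m'm''.$$

Here $\Gamma$ is the joint density of the two observations relative to the product of their laws. It is bounded above and away from zero. Under the product law, $m'$ and $m''$ are independent, centred and bounded. Since $1/\Gamma=1+O(|m'm''|)$,

$$\chi_{r+1}\le\max_i\big[\theta_e^2(a_1^2+a_2^2)\big]\,\chi_r+C\chi_r^{3/2}.\tag{A.1}$$

The first coefficient tends to $2\theta^2<1$ as $p\to\bar p$. If $X\in\mathcal R$, we can choose $r_0$ so that $\chi_{r_0}$ is as small as we wish at $\bar p$, and hence nearby. By (A.1), $\chi_r$ then decays exponentially, uniformly near $\bar p$. For $r\ge1$ the quantities $|u_r|$ and $|m_r|$ are comparable, so $\mathcal R$ is open.

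Now put $n_q(r)=\max_i\mathbb E|u_r(i)|^q$. From $|u_{r+1}(i)|\le\kappa(|u_r(i')|+|u_r(i'')|)$ and $\Gamma\le C$ we get

$$n_q(r+1)\le C\kappa^q\sum_{l=0}^q\binom ql n_l(r)\,n_{q-l}(r).\tag{A.2}$$

Choose $\beta\in(\kappa,1)$ and $q_0$ with $4C\kappa^q\le\beta^q$ for $q\ge q_0$. By the decay of $\chi_r$, we may increase $\beta<1$ so that $n_q(r)\le C_q\beta^{qr}$ for $q<q_0$. For larger $q$, induction on $q$ in (A.2) gives

$$n_q(r+1)\le\tfrac12\beta^qn_q(r)+C_q'\beta^{qr}.$$

So $n_q(r)\le C_q\beta^{qr}$ for every $q$, and Markov's inequality proves (iii).

*Proof of Lemma 2(i).* We couple two copies of $\mu_{\bar p}$ below an end $i$ at which they disagree. They can be made to disagree at $\bar i$ with probability $|\theta_b|<1$. For the two children, conditioned on the type of $\bar i$, set

$$b_2=\mathbb P(AA\mid A)-\mathbb P(AA\mid B),\qquad b_0=\mathbb P(BB\mid B)-\mathbb P(BB\mid A),$$

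so that $b_0+b_2=2\theta_s$. Couple the numbers of $A$ children by quantiles, using the same position when both numbers equal one. The mean number of disagreements is then $|b_0|+|b_2|$.

If $b_0b_2\ge0$, this equals $2|\theta_s|$. Otherwise it equals $|b_2-b_0|$, which is less than one, being the difference of the two conditional probabilities that the children have equal types.

For $|\theta|\le1/2$ the disagreements therefore form a branching process with mean at most one and a positive probability of no offspring. It dies out, which implies non-reconstruction.

*Proof of Lemma 2(ii).* The star-triangle transformation used in [2, 4] places a spin $\varsigma=\pm1$ at each site. It is coupled to the three ends with strength $L_1$, where $\cosh2L_1=(e^{4R}+1)/2$. Given this spin, the three ends are independent. The spins thus form a Markov chain on $\mathbb T$.

Correlation coefficients multiply along a Markov chain of binary variables. The squared correlation between a spin and an adjacent end is therefore $\theta_s$, and neighbouring spins have correlation $\theta_s\theta_b=\theta$.

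Let $a$ and $b$ be the products of the diagonal and of the off-diagonal entries of the transition matrix. Then $\theta=a-b$, and the Ising coupling is given by $e^{4K}=a/b$. Martin's theorem [22] states that a binary chain on a tree with two children per node is non-reconstructible if $(\sqrt a-\sqrt b)^2\le1/2$. Here $(\sqrt a-\sqrt b)^2=\theta\tanh K$. Also $|\theta|\le\tanh|K|$, because $\sqrt a+\sqrt b\le1$. Distant ends give information about $x_i$ only through the intervening spins, so $2\theta\tanh K<1$ implies $X\in\mathcal R$.

Up to factors depending on a single spin, the joint law of neighbouring spins is

$$\Omega_{\varsigma\varsigma'}=\sum_{j,j'=\pm1}c_{jj'}\,e^{L_1(\varsigma j+\varsigma'j')},$$

with $c$ symmetric and positive. Put $c_\Sigma=\sum c_{jj'}$. The numbers $\Omega_{+-}$ and $\sqrt{\Omega_{++}\Omega_{--}}$ both lie in $[c_\Sigma,\,c_\Sigma\cosh2L_1)$. For the second number this follows from the Cauchy–Schwarz and arithmetic–geometric mean inequalities. Hence $e^{2|K|}<\cosh2L_1$. If $e^{4R}\le5+4\sqrt2$, this gives $2\tanh^2K<1$ at every composition. ∎

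*Proof of Lemma 3.* The upper bound is (3.4). The lower bound uses planting and a truncated second moment, following the approach of [11, 12].

Under $\mathbb P^*_{p_M}$, the graph has density $Z/\mathbb EZ$ with respect to its original law, where $Z=Z(p_M)$. Given $G$, the configuration is a Gibbs sample at the fixed profile. By (3.3) and the matching description in the proof of Lemma 5, the depth-$r$ neighbourhoods of finitely many random bonds converge to independent samples of $\mu_p$.

Choose $n$ random pairs of bonds above a given bond $e$ of $\Lambda$. Reveal $G$ and the configuration outside their neighbourhoods. The conditional law inside is that of independent samples of $\mu_p$, conditioned on their boundaries and on the vector $\mathbf c$ counting the interior bond states above each bond of $\Lambda$. Indeed, the product of the factors $\psi$ is a function of $\mathbf c$.

In this limiting model the $n$ pairs are independent given the boundaries, and $\mathbf c$ has entropy $O_r(\ln n)$. Its conditional mutual information with any one pair is therefore $O_r(n^{-1}\ln n)$. Let $M\to\infty$, then $n\to\infty$, and then $r\to\infty$. Pinsker's and Jensen's inequalities, together with Lemma 2(iii), give

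$$\mathbb E^*\big\|\,\mathrm{Law}(\sigma_b,\sigma_{b'}\mid G,b,b')-p_e\otimes p_e\big\|\to0\tag{A.3}$$

for two random bonds $b,b'$ above $e$.

Take two independent Gibbs samples on the same graph. By (A.3), the first two moments of their joint profile converge to those of the constant $p\otimes p$. Let $E$ be the set of graphs on which pairs with joint profile within $\eta$ of $p\otimes p$ carry at least half of $Z^2$. Then $\mathbb P^*(E)\to1$, so $\mathbb E[Z\mathbf 1_E]\ge\frac12\mathbb EZ$ for large $M$.

Formula (3.1) also applies to pairs of configurations, with four end types and site weights $w\otimes w$. At the profile $p\otimes p$ its minimizer is $Q^p\otimes Q^p$, because this law has the required marginals and equals $w\otimes w$ times factors depending on single ends. The minimum is $2F(p)$. By continuity,

$$\mathbb E[Z^2\mathbf 1_E]\le e^{M\epsilon(\eta)+o(M)}(\mathbb EZ)^2,\qquad\epsilon(\eta)\to0\text{ as }\eta\to0.$$

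The Paley–Zygmund inequality now gives $\mathbb P(Z\ge\frac14\mathbb EZ)\ge e^{-M\epsilon(\eta)-o(M)}$.

A transposition in one of the permutations leaves the profile constraint unchanged and alters $\ln Z$ by $O(1)$. By Azuma's inequality, $\mathbb P(|\ln Z-\mathbb E\ln Z|>xM)\le2e^{-cx^2M}$. Since $\eta$ is arbitrary, the last two bounds imply $\ln Z=\ln\mathbb EZ+o(M)$ in probability. ∎
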